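\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\dd}{{\rm d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Total imprisonment and the characterization of causality conditions through the Lorentzian distance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Global hyperbolicity is known to be equivalent to the finiteness of the Lorentzian distance throughout the conformal class when the spacetime is strongly causal, and to its continuity throughout the class when the spacetime is non-total imprisoning. We remove these causality assumptions by proving that a totally imprisoned causal curve always forces the distance to take the value $+\infty$. Thus an arbitrary spacetime is globally hyperbolic if and only if all the distances of its conformal class are finite, which answers a question of Blanco and Moreira. A non-totally vicious spacetime is globally hyperbolic if and only if they are all continuous, and causally simple if and only if they are all continuous where they vanish. These results hold for $C^{1,1}$ metrics, and more generally when the first derivatives of the metric have a concave modulus of continuity $\omega$ with $\int_0^1 \dd r/\sqrt{r\omega(r)}=+\infty$. For every other concave modulus they fail, in every dimension. Finally, a weakly distinguishing spacetime is causally continuous if and only if it is conformal to one with bounded and continuous distance.
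\end{abstract}

\section{Introduction}

The Lorentzian distance of a spacetime $(M,g)$ assigns to a pair of events the quantity
\[
d(x,z)=\sup_\gamma\, l(\gamma)\in[0,+\infty],\qquad l(\gamma)=\int\sqrt{-g(\dot\gamma,\dot\gamma)}\,\dd t .
\]
The supremum runs over the causal curves from $x$ to $z$, and is zero if there are none. This function can be infinite or discontinuous, and both features are sensitive to conformal changes of the metric. Its zero set is not. Following \cite{min09} we call it the \emph{vanishing distance set}.

Beem and Ehrlich showed that, among strongly causal spacetimes, the globally hyperbolic ones are those in which every conformally related metric has a finite distance \cite[Theorem 4.30]{bee}. Minguzzi \cite[Theorems 2.2, 2.4, 3.6]{min09} found the counterparts for continuity. Under non-total imprisonment, continuity of all the distances in the conformal class is equivalent to global hyperbolicity, and their continuity on the vanishing distance set is equivalent to causal simplicity. Under strong causality, continuity of one of them on that set is equivalent to causal continuity.

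Each of these theorems starts from a causality assumption, and so do the more recent characterizations through the distance \cite{bykov,manzano}. In other characterizations of global hyperbolicity such assumptions have been weakened or removed \cite{bernal,hounnonkpe,min26}. Blanco and Moreira \cite[Sect.\ 4]{blanco} asked whether strong causality can be relaxed to causality in the theorem of Beem and Ehrlich. They tested Carter's spacetime, which is causal and totally imprisoning, found that its distance is not finite, and suggested that some modification of it might give a counterexample. Rennie and Whale \cite{rennie} later analyzed the origin of the discontinuities of $d$. They concluded that, for a fixed metric, finiteness and continuity are largely independent of the causal ladder.

We shall show that the bottom of the ladder is nevertheless constrained. For a $C^{1,1}$ metric, close to any causal curve of Riemannian length $L$ in a compact set there is a causal curve whose Lorentzian length is at least of order $\log L$ (lemma \ref{key}). As a consequence,
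\begin{center}
\emph{a spacetime with finite Lorentzian distance is non-total imprisoning}
\end{center}
(theorem \ref{imp}). This lets us drop strong causality altogether from the theorem of Beem and Ehrlich. It also lets us replace non-total imprisonment, in Minguzzi's theorems, by the mere exclusion of the totally vicious spacetimes (theorems \ref{simple} and \ref{gh}). That exclusion is unavoidable, since on those spacetimes $d\equiv+\infty$ is continuous. For causal continuity we obtain a distance which is bounded and continuous everywhere (theorem \ref{cont}). The first three results depend on the differentiability of the metric, and we determine the exact threshold (theorem \ref{sharp}). Below it a modified Carter spacetime is indeed a counterexample.

We now fix the conventions; see \cite{min19} for general background. The manifold $M$ is smooth, connected, Hausdorff, second countable and of dimension $n\ge2$. The metric $g$ is time oriented, of signature $(-,+,\dots,+)$. We fix a smooth complete Riemannian metric $h$. A \emph{modulus} is a continuous, concave, non-decreasing function $\omega:[0,+\infty)\to[0,+\infty)$ that vanishes only at $0$. By concavity $r/\omega(r)$ is non-decreasing. The metric is of class $C^{1,\omega}$ if, locally in charts, its first derivatives satisfy $|\partial g(p)-\partial g(q)|\le C\omega(|p-q|)$. Unless otherwise stated, \emph{all metrics are of class $C^{1,\omega}$ for a modulus such that}
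\begin{equation}\label{osg}
\int_0^1\frac{\dd r}{\sqrt{r\,\omega(r)}}=+\infty .
\end{equation}
The choice $\omega(r)=r$ covers all $C^{1,1}$ metrics, and in particular all $C^2$ metrics. A modulus equal to $r\log^\beta(1/r)$ near $0$, with $\beta\ge 0$, satisfies (\ref{osg}) exactly when $\beta\le2$. The moduli $r^\alpha$, $0<\alpha<1$, do not satisfy it. The same integral is familiar from the strong maximum principle of V\'azquez \cite{vazquez}. The conformal class $\bm g$ consists of the metrics $\Omega^2g$ with $\Omega$ smooth and positive, and $d_g$ is the distance of the representative $g$.

Causal curves are locally Lipschitz, with future directed causal tangent almost everywhere. Timelike curves are piecewise $C^1$. We write $x\ll z$ for $(x,z)\in I^+$ and $x\le z$ for $(x,z)\in J^+$, the latter relation being reflexive. The following facts are classical for $C^2$ metrics and hold for all $C^1$ metrics. For (F1) and (F2) see \cite{cg,samann,ks,gkss,mincone}, and for (F3) see \cite[Theorem 1.1]{lls} and \cite[Theorem 3.3]{ss}.
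\begin{description}
\item[(F1)] The relation $I^+$ is open, and $x\le y\ll z$ or $x\ll y\le z$ implies $x\ll z$. In particular $\bar I^+=\bar J^+$. The distance is lower semi-continuous, and $d(x,z)>0$ iff $x\ll z$.

\item[(F2)] Every point has a compact neighborhood in which causal curves have uniformly bounded $h$-length. A causal curve is future inextendible iff it has infinite $h$-length towards the future. Let $\gamma_k$ be causal curves whose starting points converge to $x$. If their $h$-lengths are bounded, a subsequence converges uniformly to a causal curve or a point $\gamma$, and along it $\limsup l(\gamma_k)\le l(\gamma)$. If their $h$-lengths tend to infinity, a subsequence, parametrized by $h$-length, converges locally uniformly to a future inextendible causal curve starting at $x$. The time duals also hold.

\item[(F3)] A causal curve whose length equals the distance between its endpoints is a geodesic up to parametrization.
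\end{description}

A spacetime is \emph{totally vicious} if $I^+=M\times M$. It is \emph{non-total imprisoning} if no compact set contains a future or past inextendible causal curve. By (F2) this means that the causal curves in any given compact set have bounded $h$-length, and it implies causality. A spacetime is \emph{weakly distinguishing} if distinct points never have both the same chronological future and the same chronological past. It is \emph{reflecting} if $I^+(q)\subset I^+(p)\Leftrightarrow I^-(p)\subset I^-(q)$, and \emph{causally continuous} if it has both these properties. It is \emph{causally simple} if it is causal and $J^+$ is closed. It is \emph{globally hyperbolic} if it is non-total imprisoning and the sets $J^+(x)\cap J^-(z)$ are compact. For $C^2$ metrics these definitions are equivalent to the traditional ones \cite{min19}.

We say that $d$ has an \emph{infinite discontinuity} at $(x,z)$ if $d(x,z)<+\infty$ but $d$ is unbounded in every neighborhood of $(x,z)$. Concatenating curves shows that
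\begin{equation}\label{mono}
d\le d(x',z')\quad\text{on } I^+(x')\times I^-(z').
\end{equation}
Hence a finite distance is locally bounded and has no infinite discontinuity.

One last property, automatic for $C^{1,1}$ metrics, will be needed for causal simplicity. We close the section with its proof, which is an Osgood type argument.

\begin{lemma}\label{uniq}
A geodesic is determined by its initial position and velocity.
\end{lemma}

\begin{proof}
The claim is local. In a chart the Christoffel symbols have modulus of continuity $C\omega$. If $x(t)$ and $y(t)$ are geodesics with the same data at $t=0$, then $|\ddot x-\ddot y|\le C\omega(|x-y|)+C|\dot x-\dot y|$ on a short interval. Gronwall's inequality gives $|\dot x-\dot y|(t)\le C_1\int_0^t\omega(|x-y|)$.

Let $P$ be defined by $\ddot P=C_1\omega(|x-y|)$ and $P(0)=\dot P(0)=0$. Then $|x-y|\le P$, $\dot P\ge0$ and $\ddot P\le C_1\omega(P)$. Multiplying by $\dot P$ and integrating, we get $\dot P^2\le 2C_1P\omega(P)$. If $P(t)>0$ for some $t$, it follows that $\int_0^{P(t)}\dd r/\sqrt{r\omega(r)}\le\sqrt{2C_1}\,t$, contrary to (\ref{osg}).
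\end{proof}

\section{Finiteness and total imprisonment}

An imprisoned curve may be lightlike, so its own Lorentzian length carries no information. We shall gain length by pushing it along a timelike flow. Deformations of this type, governed by a linear differential equation, are used in \cite[Prop.\ 6.4.4]{he} and in \cite{cg,grafling} to obtain timelike curves. Here the deformation must stay small over arbitrarily long intervals and yet produce an unbounded length. This is achieved by a nonlinear equation, solved from a suitably chosen point of the curve.

\begin{lemma}\label{key}
Let $g$ be of class $C^{1,\omega}$, where $\omega$ is any modulus. Let $K$ be compact and let $U\supset K$ be open. There are constants $\varepsilon,c_1,c_2>0$ with the following property. If $K$ contains a causal curve of $h$-length $L$, then $U$ contains a causal curve of Lorentzian length at least
\[
\Lambda(L)=c_1\int_{\rho(L)}^{\varepsilon}\frac{\dd r}{\sqrt{r\omega(r)}},
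\qquad\text{where }\rho(L)\text{ is defined by }\int_{\rho(L)}^{\varepsilon}\frac{\dd r}{r\omega(r)}=c_2L .
\]
In particular $\Lambda(L)\to+\infty$ as $L\to+\infty$ if (\ref{osg}) holds, and $\Lambda(L)=c_1\log(1+c_2\varepsilon L)$ if $\omega(r)=r$.
\end{lemma}

\begin{proof}
The integral $\int_0^\varepsilon\dd r/(r\omega(r))$ diverges, so $\rho(L)$ is well defined and tends to $0$ as $L\to+\infty$. The last sentence therefore follows from the rest.

\emph{The deformation.} Let $T$ be a smooth future directed timelike vector field, with local flow $\phi_s$. Take $\varepsilon_0\in(0,1]$ such that $\phi_s(K)$ is defined and contained in $U$ for $|s|\le\varepsilon_0$. Let $\mathcal V$ be the compact set of causal vectors $v$, based at points of $K$, with $g(v,T)=-1$. Put
\[
G_s=\phi_s^*g,\qquad a(v)=\tfrac12(\mathcal L_Tg)(v,v).
\]
The tensor $\partial_sG_s=\phi_s^*\mathcal L_Tg$ involves only $g$ and its first derivatives. Uniformly on $K$, it is therefore bounded and has a multiple of $\omega$ as modulus of continuity in $s$. Hence there is $C\ge1$ such that, for $v\in\mathcal V$ and $|s|\le\varepsilon_0$,
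\begin{gather*}
|G_s(v,v)-g(v,v)-2a(v)s|\le C|s|\,\omega(|s|),\qquad |G_s(v,T)+1|\le C|s|,\\
|a(v)|\le C,\qquad -C\le G_s(T,T)<0,\qquad |s|\le C\omega(|s|).
\end{gather*}
Fix $\varepsilon\in(0,\varepsilon_0]$ so small that
\[
3C^2\varepsilon<1,\qquad \kappa:=C/\omega(\varepsilon)\ge 5C^3 .
\]

Let $\gamma:[0,b]\to K$ be a causal curve of $h$-length $L$, parametrized so that $\dot\gamma\in\mathcal V$ almost everywhere. Then $b\ge L/m$, where $m=\max_{\mathcal V}|v|_h$. We write $a(t)$ for the bounded measurable function $a(\dot\gamma(t))$. Suppose that on some subinterval a Lipschitz function $s(t)$ satisfies $0<|s|\le\varepsilon$ and
\begin{equation}\label{ode}
\dot s=a\,s+\kappa\,|s|\,\omega(|s|).
\end{equation}
Note that $|\dot s|\le2C|s|$. The curve $\sigma(t)=\phi_{s(t)}(\gamma(t))$ lies in $U$, and its tangent is $\dot\sigma=\phi_{s*}(\dot\gamma+\dot sT)$. Since $g(\dot\gamma,\dot\gamma)\le0$ and $G_s(T,T)<0$,
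\begin{align*}
-g(\dot\sigma,\dot\sigma)&=-G_s(\dot\gamma,\dot\gamma)-2\dot s\,G_s(\dot\gamma,T)-\dot s^2G_s(T,T)\\
&\ge-2as-C|s|\omega(|s|)+2\dot s-2C|s||\dot s|\\
&\ge(2\kappa-C-4C^3)\,|s|\,\omega(|s|)\ \ge\ \kappa\,|s|\,\omega(|s|).
\end{align*}
Moreover $g(\dot\sigma,T)=G_s(\dot\gamma,T)+\dot sG_s(T,T)\le-1+3C^2\varepsilon<0$. Thus $\sigma$ is a future directed causal curve, and
\begin{equation}\label{len}
l(\sigma)\ge\int\sqrt{\kappa\,|s|\,\omega(|s|)}\,\dd t .
\end{equation}

\emph{The choice of $s$.} Let $t_0$ be a minimum point of $A(t)=\int_0^ta$ on $[0,b]$. For $\tau\in[0,b/2]$ we set
\[
\begin{array}{lll}
s(t_0+\tau)=-w(\tau),&\quad\hat a(\tau)=a(t_0+\tau),&\quad\text{if }t_0\le b/2,\\[2pt]
s(t_0-\tau)=w(\tau),&\quad\hat a(\tau)=-a(t_0-\tau),&\quad\text{if }t_0>b/2,
\end{array}
\]
with $w>0$ to be determined. In the first case the curve is pushed to the past, and in the second to the future. In both cases $\int_0^\tau\hat a=A(t_0\pm\tau)-A(t_0)\ge0$, and (\ref{ode}) becomes
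\[
w'=\hat a\,w-\kappa\,w\,\omega(w).
\]
Take a Carath\'eodory solution with $w(0)=\varepsilon$. The right-hand side is non-positive for $w\ge\varepsilon$, because $\kappa\omega(\varepsilon)=C\ge|\hat a|$. It is at least $-2Cw$ for $0<w\le\varepsilon$. Hence the solution exists on all of $[0,b/2]$, is Lipschitz, and satisfies $0<w\le\varepsilon$.

\emph{The length.} Define
\[
u(\tau)=\varepsilon\exp\Big(-\kappa\int_0^\tau\omega(w)\Big).
\]
Then $w=u\exp\int_0^\tau\hat a\ge u$, and $-u'=\kappa\,u\,\omega(w)>0$. Since $\omega$ is non-decreasing, $-u'\ge\kappa\,u\,\omega(u)$, and so
\[
\int_{u(b/2)}^\varepsilon\frac{\dd r}{r\omega(r)}\ge\frac{\kappa b}{2}\ge\frac{\kappa L}{2m}.
\]
With $c_2=\kappa/(2m)$ this says that $u(b/2)\le\rho(L)$. Since $r/\omega(r)$ is non-decreasing,
\[
\sqrt{\kappa\,w\,\omega(w)}=\frac1{\sqrt\kappa}\sqrt{\frac{w}{\omega(w)}}\;\frac{-u'}{u}\ \ge\ \frac1{\sqrt\kappa}\,\frac{-u'}{\sqrt{u\,\omega(u)}} .
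\]
Integrating over $[0,b/2]$ and using (\ref{len}), we obtain $l(\sigma)\ge\Lambda(L)$ with $c_1=\kappa^{-1/2}$.
\end{proof}

Let us call $d$ \emph{diagonally bounded} if every point has a neighborhood $U$ such that $d$ is bounded on $U\times U$. By (\ref{mono}) a finite distance is diagonally bounded.

\begin{lemma}\label{part}
If $U$ is open and $d\le b$ on $U\times U$, then the part of any causal curve that lies in $U$ has total length at most $b$. In particular, if $d$ is diagonally bounded and $K$ is compact, the length of the part of a causal curve that lies in $K$ is bounded independently of the curve.
\end{lemma}

\begin{proof}
The part in $U$ is exhausted by its intersections with an increasing sequence of subarcs having both endpoints in $U$. Each such subarc has length at most $b$. For the second claim cover $K$ by finitely many sets of this kind.
\end{proof}

\begin{theorem}\label{imp}
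Suppose that a compact set $K$ contains a future or past inextendible causal curve. Then there is a point $p\in K$ such that
\[
d(x,z)=+\infty\qquad\text{whenever }x\ll p\ll z .
\]
Consequently, a spacetime whose distance is finite, or just diagonally bounded, is non-total imprisoning and hence causal.
\end{theorem}

\begin{proof}
Suppose there is no such point. Then $K$ is covered by finitely many open sets $U_i=I^+(x_i)\cap I^-(z_i)$ with $d(x_i,z_i)<+\infty$. By (\ref{mono}) and lemma \ref{part}, every causal curve in $U=\bigcup_iU_i$ has length at most $\sum_id(x_i,z_i)$. However, $K$ contains causal curves of arbitrarily large $h$-length. By lemma \ref{key}, $U$ then contains causal curves of arbitrarily large Lorentzian length, a contradiction. The last claim follows because $x$ and $z$ can be taken in any neighborhood of $p$.
\end{proof}

\begin{corollary}\label{ntichar}
A spacetime is non-total imprisoning iff, for every compact set, the causal curves contained in it have bounded Lorentzian length.
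\end{corollary}

\begin{proof}
On a compact set the Lorentzian length is at most a constant times the $h$-length, which gives one direction. For the other, apply lemma \ref{key} with $U$ relatively compact.
\end{proof}

\section{Behavior on the vanishing distance set}

The vanishing distance set is $(M\times M)\backslash I^+$. We first ask for good behavior on this set from all the metrics in the conformal class, and then from just one. The next lemma isolates a rescaling used in \cite{min09}.

\begin{lemma}\label{blow}
Let $W$ be open, let $c_k$ be timelike curves, and let $p_k\in c_k\cap W$ be points which eventually leave every compact set. There is a smooth function $\Omega\ge1$, equal to $1$ outside $W$, such that $c_k$ has length at least $k$ in the metric $\Omega^2g$.
\end{lemma}

\begin{proof}
Take smooth functions $\chi_k\ge0$ with $\chi_k(p_k)>0$, supported in $W$ and within $h$-distance $1$ of $p_k$. Their supports form a locally finite family. The integral of $\chi_k$ along $c_k$ with respect to proper time is positive. Hence $\Omega=1+\sum_k\lambda_k\chi_k$ works for large enough constants $\lambda_k$.
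\end{proof}

The first step of the next proof parallels the observation of Clarke and Joshi \cite{clarke} that a reflecting, non-totally vicious spacetime is chronological.

\begin{lemma}\label{chron}
Let $(M,g)$ be non-totally vicious, and suppose that $d$ has no infinite discontinuity on the vanishing distance set. Then $d$ is diagonally bounded and $(M,g)$ is non-total imprisoning.
\end{lemma}

\begin{proof}
Suppose that $x\ll x$. Running repeatedly through a closed timelike curve shows that $d(x,\cdot)=+\infty$ on $I^+(x)$. At a boundary point $y$ of this open set we would have $d(x,y)=0$, and hence an infinite discontinuity. So $I^+(x)=M$ by connectedness, and dually $I^-(x)=M$. The spacetime would then be totally vicious.

Therefore the diagonal is contained in the vanishing distance set. By hypothesis $d$ is then diagonally bounded, and theorem \ref{imp} applies.
\end{proof}

\begin{theorem}\label{simple}
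For any spacetime the following are equivalent.
\begin{itemize}
\item[(i)] It is causally simple.
\item[(ii)] It is non-totally vicious, and for every $g\in\bm g$ the distance $d_g$ is continuous on the vanishing distance set.
\item[(iii)] It is non-totally vicious, and for no $g\in\bm g$ does $d_g$ have an infinite discontinuity on the vanishing distance set.
\end{itemize}
\end{theorem}

\begin{proof}
Apart from the use of lemma \ref{chron}, we follow \cite[Lemma 2.1, Theorem 2.2]{min09}. We give the details because our regularity is lower.

(i) $\Rightarrow$ (ii). A causal spacetime is not totally vicious. Suppose that $d_g(x,z)=0$ and that there are causal curves $\gamma_k$, with endpoints $(x_k,z_k)\to(x,z)$, such that $l(\gamma_k)\ge\epsilon>0$. Their $h$-lengths tend to infinity, since otherwise (F2) would give $d_g(x,z)\ge\epsilon$. Let $\gamma:[0,+\infty)\to M$ be a future inextendible limit curve starting at $x$.

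For each $t>0$ we have $(\gamma(t),z)\in\bar J^+=J^+$. So $\gamma|_{[0,t]}$ can be continued to a causal curve $\eta_t$ from $x$ to $z$. Since $d_g(x,z)=0$, each $\eta_t$ is a geodesic by (F3). Any two of these curves share an initial arc. By lemma \ref{uniq} they are all initial segments of one geodesic, and by causality this geodesic meets $z$ only once. Thus all the $\eta_t$ coincide, and $\gamma$ has finite $h$-length. This contradicts its inextendibility.

(ii) $\Rightarrow$ (iii). This is clear.

(iii) $\Rightarrow$ (i). By lemma \ref{chron} the spacetime is non-total imprisoning, hence causal. Suppose that $(x,z)\in\bar J^+\backslash J^+$, and take timelike curves $c_k$ with endpoints $(x_k,z_k)\to(x,z)$. A subsequence contained in a compact set would have bounded $h$-length, and (F2) would give $x\le z$. So we may choose points $p_k\in c_k$ which leave every compact set. Lemma \ref{blow}, with $W=M$, gives $g'\in\bm g$ with $d_{g'}(x_k,z_k)\ge k$. Since $d_{g'}(x,z)=0$, this contradicts (iii).
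\end{proof}

We call a metric \emph{tight} if its distance is bounded and, for every $\epsilon>0$, there is a compact set outside which every causal curve has total length less than $\epsilon$. Tight representatives were constructed under strong causality in \cite[Lemma 2.3]{min09}. The same rescaling works under a weaker hypothesis.

\begin{lemma}\label{tight}
If $d_g$ is diagonally bounded, then $\Omega^2g$ is tight for some smooth function $0<\Omega\le1$.
\end{lemma}

\begin{proof}
For $j\ge0$ let $S_j$ be the compact set of points whose $h$-distance from a fixed point lies in $[j,j+1]$. By lemma \ref{part} the part of a causal curve in $S_j$ has length at most some constant $b_j$. Choose $\Omega$ so that $\Omega\le2^{-j}/(1+b_j)$ on $S_j$. In the new metric that part has length at most $2^{-j}$, and we sum over $j$.
\end{proof}

Rennie and Whale \cite[Sect.\ 2]{rennie} traced the discontinuities of $d$ at $(x,z)$ to length accumulated outside $I^+(x)\cap I^-(z)$. The next lemma gives a situation in which this cannot happen. Its proof uses only (F1), so it holds for every $C^1$ metric.

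\begin{lemma}\label{up}
Let $d$ be continuous on the vanishing distance set, and let $\gamma_k$ be causal curves with endpoints $(x_k,z_k)\to(x,z)$. Suppose that for every $\epsilon>0$ there is a compact set $K$ outside which each $\gamma_k$ has total length less than $\epsilon$. Then $\limsup l(\gamma_k)\le d(x,z)$.
\end{lemma}

\begin{proof}
Let $0<D<\limsup l(\gamma_k)$, and pass to a subsequence with $l(\gamma_k)>D$. Take $\epsilon<D/6$ and the corresponding set $K$. The subarc of $\gamma_k$ on which the length measured from $x_k$ lies in $[\epsilon,3\epsilon]$ has length $2\epsilon$, so it contains a point $p_k\in K$. Likewise there is a point $q_k\in\gamma_k\cap K$ such that the length from $q_k$ to $z_k$ lies in $[\epsilon,3\epsilon]$. We may assume that $p_k\to p$ and $q_k\to q$.

Since $d(x_k,p_k)\ge\epsilon$, the pair $(x,p)$ is not in the vanishing distance set, that is, $x\ll p$. In the same way $q\ll z$. For large $k$ we then have $x\ll p_k$ and $q_k\ll z$, so that $d(x,z)\ge d(p_k,q_k)\ge D-6\epsilon$. The claim follows because $\epsilon$ and $D$ are arbitrary.
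\end{proof}

\begin{theorem}\label{cont}
For any spacetime the following are equivalent.
\begin{itemize}
\item[(a)] It is non-totally vicious, and for some $g\in\bm g$ the distance $d_g$ is continuous on the vanishing distance set.
\item[(b)] For some $g\in\bm g$ the distance $d_g$ is bounded and continuous on $M\times M$.
\end{itemize}
These conditions imply that the spacetime is reflecting and non-total imprisoning. A spacetime is causally continuous iff it is weakly distinguishing and satisfies them.
\end{theorem}

\begin{proof}
(b) $\Rightarrow$ (a). A totally vicious spacetime has $d\equiv+\infty$.

(a) $\Rightarrow$ (b). By lemma \ref{chron} the spacetime is non-total imprisoning and $d_g$ is diagonally bounded. Lemma \ref{tight} gives a tight metric $g'=\Omega^2g$ with $\Omega\le1$. Since $d_{g'}\le d_g$, the new distance is still continuous on the vanishing distance set. It is upper semi-continuous by lemma \ref{up}, and lower semi-continuous by (F1).

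Reflectivity follows from (a) by the usual argument \cite[Theorem 4.24]{bee}, \cite{min09}. Let $I^+(q)\subset I^+(p)$ and $y\ll p$. Then $d_g(y,q')\ge d_g(y,p)>0$ for all $q'\gg q$, and letting $q'\to q$ we find $y\ll q$. The other implication is dual.

It remains to show that causal continuity implies (a). For $C^3$ metrics this is \cite[Theorem 2.4]{min09}, and we give a proof valid in our class. Weak distinction excludes total viciousness. We claim that
\begin{equation}\label{refl}
(p,q)\in\bar J^+\ \Rightarrow\ I^+(q)\subset I^+(p)\ \text{ and }\ I^-(p)\subset I^-(q).
\end{equation}
Indeed, for $p'\ll p$ we have $I^+(q)\subset I^+(p')$ by (F1), hence $I^-(p')\subset I^-(q)$ by reflectivity. Taking the union over $p'$ gives $I^-(p)\subset I^-(q)$, and reflectivity gives the other inclusion. By (\ref{refl}) and weak distinction, $\bar J^+$ is antisymmetric.

Given $p$, let $N$ be a compact neighborhood as in (F2). There is an open set $V\ni p$ such that every causal curve with both endpoints in $V$ stays in $N$. Otherwise there would be causal curves, with both endpoints tending to $p$, that meet $\partial N$. They would accumulate at some $q\in\partial N$ with $(p,q),(q,p)\in\bar J^+$, contrary to antisymmetry. Thus the causal curves with endpoints in $V$ have bounded $h$-length and bounded Lorentzian length. The distance is therefore diagonally bounded, and we may take $g$ tight.

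Let $\gamma_k$ be causal curves with endpoints $(x_k,z_k)\to(x,z)$ and $l(\gamma_k)\ge2\epsilon>0$. We must show that $x\ll z$. Take a compact set outside which causal curves have length less than $\epsilon$, and cover it by sets $V_1,\dots,V_m$ of the type just described. Along a subsequence, $\gamma_k$ has length greater than $\epsilon/m$ in one fixed $V_i$. It then has a subarc of length greater than $\epsilon/m$ with endpoints in $V_i$. By (F2) a subsequence of these subarcs converges to a causal curve of positive length, whose endpoints satisfy $p\ll q$. Since $(x,p),(q,z)\in\bar J^+$, (\ref{refl}) shows that any $r$ with $p\ll r\ll q$ satisfies $x\ll r\ll z$.
\end{proof}

\section{Global hyperbolicity without causality assumptions}

The finiteness and continuity criteria can now be proved together, through a condition that follows at once from either of them.

\begin{theorem}\label{gh}
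For any spacetime the following are equivalent.
\begin{itemize}
\item[(i)] It is globally hyperbolic.
\item[(ii)] For every $g\in\bm g$ the distance $d_g$ is finite.
\item[(iii)] It is non-totally vicious, and for every $g\in\bm g$ the distance $d_g$ is continuous.
\item[(iv)] It is non-totally vicious, and for no $g\in\bm g$ does $d_g$ have an infinite discontinuity.
\end{itemize}
\end{theorem}

\begin{proof}
(i) $\Rightarrow$ (ii), (iii). This is standard. Take $x'\ll x$ and $z\ll z'$. The causal curves with endpoints near $(x,z)$ lie in the compact set $J^+(x')\cap J^-(z')$, so they have bounded $h$-length. Hence $d_g$ is finite, and by (F1) and (F2) it is continuous. A finite distance excludes total viciousness.

(ii) $\Rightarrow$ (iv) follows from (\ref{mono}), and (iii) $\Rightarrow$ (iv) is clear.

(iv) $\Rightarrow$ (i). By lemma \ref{chron} the spacetime is non-total imprisoning and its distance is diagonally bounded. By theorem \ref{simple} the relation $J^+$ is closed. By lemma \ref{tight} we can choose a representative $g$ with $d_g$ finite.

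Suppose that the closed set $J^+(x)\cap J^-(z)$ is not compact. Then there are causal curves from $x$ to $z$ whose $h$-lengths tend to infinity. By (F2) the set contains a past inextendible causal curve $\lambda$. We enlarge the metric in the future of $\lambda$, as in \cite[Prop.\ 3.6]{rennie}.

The open set $F=I^+(\lambda)$ is non-empty and contained in $I^+(x)$, so it does not contain $x$. It therefore has a boundary point $w$. Since $w\notin F$, (F1) gives $J^-(w)\cap F=\emptyset$. Take $w_k\gg w$ with $w_k\to w$. The neighborhood $I^-(w_k)$ of $w$ meets $F$, so it contains a point of $\lambda$ together with all the earlier ones. This past inextendible portion of $\lambda$ lies in no compact set. It thus contains a point $q_k$ at $h$-distance greater than $k$ from $x$.

Let $c_k$ be a timelike curve from $q_k$ to $w_k$. All its points after the first lie in $F$, and we choose one of them, $p_k$, within $h$-distance $1$ of $q_k$. Apply lemma \ref{blow} with $W=F$, and let $g'=\Omega^2g$. The causal curves ending at $w$ avoid $F$, and $x\le q_k$. Therefore
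\[
d_{g'}(x,w)=d_g(x,w)<+\infty,\qquad d_{g'}(x,w_k)\ge k .
\]
This is an infinite discontinuity, contrary to (iv).
\end{proof}

\begin{remark}
The equivalence of (i) and (ii) gives a positive answer to the question in \cite{blanco}, and shows that not even causality has to be assumed.
\end{remark}

\section{Optimality of the hypotheses}

We first show that (\ref{osg}) is exactly the condition under which theorems \ref{imp}, \ref{simple} and \ref{gh} hold. The example is modeled on Carter's spacetime \cite[Fig.\ 39]{he}, \cite{blanco}.

\begin{theorem}\label{sharp}
Let $n\ge2$, and let $\omega$ be a modulus for which the integral in (\ref{osg}) converges. There is an $n$-dimensional spacetime of class $C^{1,\omega}$ which is totally imprisoning and not causally simple, although every metric in its conformal class has a finite and continuous distance. It contains a closed lightlike curve if $n=2$, and it is causal if $n\ge3$.
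\end{theorem}

\begin{proof}
Let $\Sigma=\mathbb R^{n-1}/\mathbb Z^{n-1}$. On $\mathbb R^{n-1}$ choose orthonormal linear coordinates $(\theta,y)$, with $y\in\mathbb R^{n-2}$, such that the standard components of $\partial_\theta$ are rationally independent. By Kronecker's theorem every forward or backward orbit of $\partial_\theta$ is dense in $\Sigma$. The orbits are closed curves only if $n=2$. On $M=\mathbb R\times\Sigma$ let
\begin{equation}\label{metric}
g=-2\,\dd t\,\dd\theta+f(t)\,\dd\theta^2+|\dd y|^2,\qquad f(t)=\int_0^{|t|}\omega(r)\,\dd r ,
\end{equation}
time oriented by the timelike field $T=(1+f)\partial_t+\partial_\theta$. A modulus is subadditive, so $f'$ has modulus of continuity $2\omega$ and $g$ is of class $C^{1,\omega}$. By concavity $f(t)\ge|t|\,\omega(|t|)/2$. Hence $\tau(t)=\int_0^t\dd r/\sqrt{f(r)}$ is finite, continuous and increasing.

Let $v=(\dot t,\dot\theta,\dot y)$ be future directed and causal. The field $\partial_t$ is future directed and lightlike, so $\dot\theta=-g(v,\partial_t)\ge0$. If $\dot\theta=0$, then $v$ is a positive multiple of $\partial_t$. Otherwise $2\dot t\ge f\dot\theta+|\dot y|^2/\dot\theta$. Thus $\dot t\ge0$, with equality only for the multiples of $\partial_\theta$ at points of $H=\{t=0\}$.

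The orbits of $\partial_\theta$ in $H$ are therefore the only causal curves on which $t$ is constant. They are lightlike and imprisoned in $H$. If $n=2$ they are closed. If $n\ge3$ the spacetime is causal, but for $p\in H$ the set $J^+(p)\cap H$ is a dense proper subset of $H$. In neither case is the spacetime causally simple.

Outside $H$ we have
\begin{equation}\label{square}
-g(v,v)=\frac{\dot t^2}{f}-f\Big(\dot\theta-\frac{\dot t}{f}\Big)^2-|\dot y|^2\le\frac{\dot t^2}{f},
\end{equation}
and the part of a causal curve in $H$ has zero length. Consequently
\begin{equation}\label{bound}
d_g(x,z)\le\max\{\tau(t(z))-\tau(t(x)),\,0\},
\end{equation}
so $d_g$ is finite. To prove its continuity on the vanishing distance set we distinguish three cases.

If $t(x)\ge t(z)$, continuity at $(x,z)$ follows from (\ref{bound}).

If $t(x)<t(z)$ and $0\notin[t(x),t(z)]$, the causal curves with endpoints near $(x,z)$ lie in a compact slab disjoint from $H$. There $\dot t\ge c|v|_h$ for some $c>0$, so these curves have bounded $h$-length. Continuity follows from (F1) and (F2).

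If $t(x)<t(z)$ and $0\in[t(x),t(z)]$, we claim that $x\ll z$, so that the pair is not in the vanishing distance set. Suppose $t(z)>0$, the case $t(x)<0$ being dual. The integral curve of $T$ through $z$ meets $H$, so $I^-(z)\cap H$ is a non-empty open subset of $H$. From $x$ we follow $\partial_t$ up to $H$, and then the dense orbit of $\partial_\theta$ until it enters that subset. By (F1), $x\ll z$.

Finally, let $g'=\Omega^2g$ and let $(x,z)$ be any pair. The causal curves with endpoints near $(x,z)$ lie in a compact slab, on which $\Omega$ is bounded. So near $(x,z)$ the distance $d_{g'}$ is at most a constant times $d_g$. It is therefore finite, and continuous on the vanishing distance set. Lemma \ref{up}, with the slab as $K$, and (F1) show that it is continuous everywhere.
\end{proof}

\begin{remark}
The logarithm in lemma \ref{key} cannot be improved if the constants are to be uniform over smooth compact families of metrics. In (\ref{metric}) take $f=t^2+\delta^2$ with $0<\delta\le1$, and let $K=\{|t|\le1\}$ and $U=\{|t|<2\}$. The constants in the proof of the lemma can be chosen independently of $\delta$. The lightlike curve $\dot t=f/2$, $\dot\theta=1$, $\dot y=0$ crosses $K$ with $h$-length at least of order $1/\delta$. By (\ref{square}), every causal curve in $U$ has Lorentzian length at most $2\sinh^{-1}(2/\delta)$.
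\end{remark}

Next, the conclusion of theorem \ref{imp} cannot be raised to weak distinction, and weak distinction cannot be omitted from the last statement of theorem \ref{cont}. Other examples on the independence of $d$ from the causal ladder are given in \cite{rennie}.

\begin{theorem}\label{flat}
There is a smooth two-dimensional spacetime with bounded and continuous distance which is not weakly distinguishing.
\end{theorem}

\begin{proof}
In the Minkowski plane $g=-\dd u\,\dd v$, with $\partial_u$ and $\partial_v$ future directed, take the strip $0\le u\le1$ and remove the points $(0,0)$ and $(1,0)$. Identify $(1,v)$ with $(0,2v)$ for $v>0$, and with $(0,v/2)$ for $v<0$. These identifications are realized by the isometries $(u,v)\mapsto((u-1)/2,2v)$ and $(u,v)\mapsto(2(u-1),v/2)$. The quotient $M$ is thus a smooth flat spacetime. Let $M^\pm=\{\pm v>0\}$ and $H=\{v=0\}$. Along a causal curve $v$ is non-decreasing, also when it jumps at the seam.

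From any point of $M^-$ we can follow $\partial_u$ to a point $(0,v)$ with $v<0$, and from there reach any point of $H$ by a timelike segment. Together with the dual statement, this shows that $I^\pm(p)=M^\pm$ for every $p\in H$. So weak distinction fails.

Each passage of a causal curve through the strip has length at most $\sqrt{\Delta u\,\Delta v}\le\sqrt{\Delta v}$, and the part in $H$ has zero length. At each crossing of the seam $|v|$ is halved in $M^-$ and doubled in $M^+$. Summing two geometric series we get
\[
d(x,z)\le C\big(\sqrt{|v(x)|}+\sqrt{|v(z)|}\big),\qquad C=\sum_{j\ge0}2^{-j/2},
\]
where on the seam we use the larger value of $|v|$. Hence $d$ is finite, and it is continuous at the points of $H\times H$.

If $x$ and $z$ are both in $M^+$ or both in $M^-$, the causal curves with endpoints near $(x,z)$ have $|v|$ between two positive constants. They make a bounded number of passages and have bounded $h$-length, so $d$ is continuous at $(x,z)$ by (F1) and (F2). For the remaining pairs either $x\ll z$, or $v$ is larger near $x$ than near $z$, in which case $d$ vanishes near $(x,z)$.

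Thus condition (a) of theorem \ref{cont} holds. By that theorem some conformally related metric has a bounded and continuous distance.
\end{proof}

\section{Conclusions}

A totally imprisoned causal curve can always be deformed into causal curves of unbounded Lorentzian length, so finiteness of the distance already implies non-total imprisonment. The causality assumptions in the theorems of Beem and Ehrlich and of Minguzzi are therefore not needed. Global hyperbolicity is equivalent to the finiteness of all the distances in the conformal class. Once the totally vicious spacetimes are set aside, it is also equivalent to their continuity, and causal simplicity is equivalent to their continuity where they vanish. These statements hold in the class $C^{1,\omega}$ if and only if $\omega$ satisfies (\ref{osg}). In particular they are true for $C^{1,1}$ metrics and false for $C^{1,\alpha}$ metrics, for every $\alpha<1$.

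We have also characterized non-total imprisonment through the Lorentzian length (corollary \ref{ntichar}), and causal continuity through the existence of a bounded continuous distance (theorem \ref{cont}). In the latter case the assumption of weak distinction cannot be removed.

\end{document}
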